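\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb, amsmath, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\Per}{\operatorname{Per}}

\title[Primitive ideals and the gauge action]{The primitive ideals of a
higher-rank graph algebra via compactness of the gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Carlsen, Kang, Shotwell and
Sims that maximal tails and characters of their periodicity groups parametrise
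the primitive ideals of the $C^*$-algebra of a row-finite $k$-graph with no
sources. Compactness of the torus shows that the primitive ideals with a given
tail form one orbit of the gauge action, and a single generic infinite path
identifies the stabiliser. The characterisation of primitive $k$-graph algebras
follows.
\end{abstract}

\maketitle

\section{Introduction}

The primitive ideals of a Cuntz--Krieger algebra were determined by an Huef and
Raeburn \cite{aHR}, and those of the $C^*$-algebra of a countable directed graph
by Hong and Szyma\'nski \cite{HS} (see also \cite{CS}). For the higher-rank
graphs of Kumjian and Pask \cite{KP}, periodic behaviour is no longer confined
to cycles without entrances, and the problem is harder. Kang and Pask \cite{KaP}
treated the case in which all ideals are gauge invariant. In 2013, Carlsen,
Kang, Shotwell and Sims \cite{CKSS} settled the case of an arbitrary row-finite
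$k$-graph $\Lambda$ with no sources: a primitive ideal of $C^*(\Lambda)$ amounts
to a maximal tail $T$ together with a character of a subgroup
$\Per(\Lambda T)$ of $\ZZ^k$. Their proof introduces graphs over quotients of
$\NN^k$, establishes a groupoid model and two uniqueness theorems for these,
realises part of each tail as a pullback of such a graph, and returns to
$C^*(\Lambda)$ through a Morita equivalence.

The later proofs that we know of go through groupoids. Sims and Williams
\cite{SW} extended the theorem to Deaconu--Renault groupoids, using amenability,
the quotient by the interior of the isotropy, and induced algebras. Christensen
and Neshveyev \cite{CN1, CN2, CN3} extended it to much larger classes of graded
groupoids and also found the hull-kernel topology. The theorem of \cite{CKSS}
follows quickly from their results \cite{CN2}, but that route rests on the
Effros--Hahn theorem for amenable groupoids, due to Ionescu and Williams
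\cite{IW}.

Here we prove the theorem in full (\cite[Theorem~5.3 and Corollaries 5.4
and~5.6]{CKSS}) directly from the Cuntz--Krieger relations. The proof never
analyses the structure of an unknown irreducible representation. Instead it
traps the kernel between the kernels of two gauge translates of one explicit
representation, and then exhibits a diagonal unitary intertwining those two
translates. We use no groupoids, auxiliary graph algebras, Morita equivalence or
induced representations, and we quote no uniqueness theorem. Beyond basic
$C^*$-algebra theory and the elementary facts about $k$-graphs recalled below,
we need only Baire's theorem and, for one subsidiary clause, Dickson's lemma.
The individual techniques are familiar, and we indicate their sources as they
appear. Our contribution is the observation, which we have not found in the
literature, that together they suffice. We do not treat the hull-kernel
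topology.

\smallskip

Section~\ref{sec:gauge} fixes notation and shows that an inclusion between the
sets of vertices seen by two irreducible representations gives an inclusion of
kernels after a gauge automorphism (Proposition~\ref{prp:compare}).
Section~\ref{sec:tails} finds, in each maximal tail, a cofinal path whose
periods are exactly those of the tail (Proposition~\ref{prp:generic}).
Section~\ref{sec:catalogue} combines these two facts to prove the main result
(Theorem~\ref{thm:main}) and its corollaries.

Throughout, ideals are closed and two-sided, representations preserve adjoints,
and irreducible representations are nonzero.

\section{\texorpdfstring{$k$}{k}-graphs and the gauge action}\label{sec:gauge}

This section contains the analytic part of the argument. We first recall what we
need from \cite[Sections 1--3]{KP}.

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
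$d : \Lambda \to \NN^k$ such that each $\lambda$ of degree $m+n$ factorises in
exactly one way as $\mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$. Put
$\Lambda^n = d^{-1}(n)$. The elements of $\Lambda^0$ are the vertices, and
$r, s : \Lambda \to \Lambda^0$ are the range and source maps. A vertex or set of
vertices written on the left restricts ranges, and on the right restricts
sources; thus
$v\Lambda^n T = \{\lambda \in \Lambda^n : r(\lambda) = v,\ s(\lambda) \in T\}$.
For $m \le n \le d(\lambda)$, the segment of $\lambda$ between $m$ and $n$ is
denoted $\lambda(m,n)$. \emph{For the rest of the paper, $\Lambda$ is a
$k$-graph that is row-finite and has no sources}: each $v\Lambda^n$ is finite
and nonempty.

An \emph{infinite path} $x$ is a family of paths $x(m,n) \in \Lambda^{n-m}$,
indexed by $m \le n$ in $\NN^k$, with $x(l,m)x(m,n) = x(l,n)$. We write
$x(n) = x(n,n)$ and $r(x) = x(0)$. The set $\Lambda^\infty$ of infinite paths
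carries commuting shifts given by $\sigma^p(x)(m,n) = x(m+p,n+p)$. When
$s(\lambda) = r(x)$, there is a unique infinite path $\lambda x$ with initial
segment $\lambda$ and $\sigma^{d(\lambda)}(\lambda x) = x$. The sets
$Z(\lambda) = \{x : x(0,d(\lambda)) = \lambda\}$ are nonempty, and are a base of
compact open sets for a Hausdorff topology in which the shifts are continuous.

The algebra $C^*(\Lambda)$ is the universal $C^*$-algebra generated by elements
$s_\lambda$, $\lambda \in \Lambda$, such that
\begin{itemize}
\item[(CK1)] the $s_v$, $v \in \Lambda^0$, are pairwise orthogonal projections;
\item[(CK2)] $s_\mu s_\nu = s_{\mu\nu}$ if $s(\mu) = r(\nu)$;
\item[(CK3)] $s_\lambda^* s_\lambda = s_{s(\lambda)}$; and
\item[(CK4)] $s_v = \sum_{\lambda \in v\Lambda^n} s_\lambda s_\lambda^*$ for
    $v \in \Lambda^0$ and $n \in \NN^k$.
\end{itemize}
These relations give $s_\mu^* s_\nu = 0$ for distinct $\mu, \nu$ of equal
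degree, and
\[
C^*(\Lambda) = \clsp\{s_\mu s_\nu^* : s(\mu) = s(\nu)\}.
\]
The universal property yields the \emph{gauge action}, a point-norm continuous
action $\alpha$ of $\TT^k$ with $\alpha_z(s_\lambda) = z^{d(\lambda)}s_\lambda$.

For a representation $\pi$ of $C^*(\Lambda)$, put
\[
T_\pi := \{v \in \Lambda^0 : \pi(s_v) \ne 0\}.
\]
By (CK3), $\pi(s_\lambda) \ne 0$ exactly when $s(\lambda) \in T_\pi$. If $\pi$
is irreducible, then every nonzero vector is cyclic, and therefore
\begin{equation}\label{eq:prime}
\pi(a) \ne 0 \text{ and } \pi(b) \ne 0
    \quad\Longrightarrow\quad \pi(acb) \ne 0 \text{ for some } c \in C^*(\Lambda).
\end{equation}

\begin{prop}\label{prp:compare}
Let $\pi$ and $\rho$ be representations of $C^*(\Lambda)$ with
$T_\pi \subseteq T_\rho$. If $\pi$ is irreducible, then
$\ker(\rho \circ \alpha_z) \subseteq \ker\pi$ for some $z \in \TT^k$.
\end{prop}

We first prove a weaker inclusion, by the averaging argument that underlies the
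gauge-invariant uniqueness theorems of \cite{aHR, BPRS, KP}.

\begin{lem}\label{lem:average}
If $\pi$ and $\rho$ are any representations of $C^*(\Lambda)$ with
$T_\pi \subseteq T_\rho$, then
$\bigcap_{z \in \TT^k} \ker(\rho \circ \alpha_z) \subseteq \ker\pi$.
\end{lem}
\begin{proof}
For $n \in \NN^k$ and $v \in \Lambda^0$, the elements $s_\mu s_\nu^*$ with
$\mu, \nu \in \Lambda^n v$ are matrix units, so their closed span $F_n(v)$ is
simple or zero. A representation therefore vanishes on $F_n(v)$ if it kills
$s_v$, and is isometric on $F_n(v)$ otherwise. For fixed $n$ the $F_n(v)$ are
pairwise orthogonal, so $\|\pi(f)\| \le \|\rho(f)\|$ for all $f$ in
$F_n := \bigoplus_v F_n(v)$. By (CK4) we have $F_m \subseteq F_n$ for $m \le n$,
so this inequality holds on $F := \overline{\bigcup_n F_n}$.

The contraction $\Phi(a) := \int_{\TT^k} \alpha_z(a)\,dz$ fixes $s_\mu s_\nu^*$
if $d(\mu) = d(\nu)$ and kills it otherwise, so $\Phi$ takes values in $F$.
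Suppose that $\rho(\alpha_z(a)) = 0$ for all $z$. Then $\rho(\Phi(a^*a)) = 0$,
and hence
\[
\int_{\TT^k} \pi(\alpha_z(a^*a))\,dz = \pi(\Phi(a^*a)) = 0.
\]
The integrand is positive and continuous, so it vanishes everywhere. Taking
$z = 1$ gives $\pi(a) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:compare}]
Suppose that there is no such $z$. Then for each $z \in \TT^k$ we can choose a
positive $a_z \in \ker(\rho \circ \alpha_z)$ with $\|\pi(a_z)\| > 1$. Let $b_z$
be the result of applying $t \mapsto \max\{t-1, 0\}$ to $a_z$. Then
$\pi(b_z) \ne 0$, while $\rho(\alpha_w(b_z)) = 0$ for all $w$ in the open
neighbourhood
\[
W_z := \{w \in \TT^k : \|\rho(\alpha_w(a_z))\| < 1\}
\]
of $z$. Cover $\TT^k$ by finitely many sets $W_{z_1}, \dots, W_{z_l}$.
By~\eqref{eq:prime}, some product
$b = b_{z_1} c_1 b_{z_2} \cdots c_{l-1} b_{z_l}$ has $\pi(b) \ne 0$. But every
$\rho \circ \alpha_w$ kills a factor of $b$, so Lemma~\ref{lem:average} gives
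$\pi(b) = 0$, a contradiction.
\end{proof}

\begin{rmk}
The preceding proof is a direct version of a standard principle: when a compact
group acts continuously on a space, here the primitive ideal space, the
saturation of a closed set is closed. Sorting primitive ideals into orbits
according to their largest invariant subideals is also a well-known strategy for
actions of algebraic groups in ring theory \cite{MR, GL}.
\end{rmk}

\section{Maximal tails, periodicity, and generic paths}\label{sec:tails}

This section contains the combinatorial part of the argument. We show that the
periodicity of a maximal tail can be read from one infinite path. The
definitions come from \cite{KaP} and \cite[Section~4]{CKSS}, and the approach to
periodicity in the latter goes back to Davidson and Yang \cite{DY}.

\begin{dfn}
A \emph{maximal tail} is a nonempty set $T \subseteq \Lambda^0$ such that
\begin{itemize}
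\item[(a)] if $u, v \in T$, then $u\Lambda w$ and $v\Lambda w$ are both nonempty
    for some $w \in T$;
\item[(b)] $v\Lambda^{e_i}T \ne \emptyset$ for each $v \in T$ and each generator
    $e_i$ of $\NN^k$; and
\item[(c)] $s(\lambda) \in T$ implies $r(\lambda) \in T$.
\end{itemize}
\end{dfn}

Let $T$ be a maximal tail. By (b) and~(c), $\Lambda T$ is a row-finite $k$-graph
with no sources and with vertex set $T$. A path $x \in (\Lambda T)^\infty$ is
\emph{cofinal in $T$} if for every $v \in T$ some $v\Lambda x(n)$ is nonempty.
For $\mu, \nu \in \Lambda T$, write $\mu \sim_T \nu$ if $s(\mu) = s(\nu)$ and
$\mu y = \nu y$ for every $y \in s(\mu)(\Lambda T)^\infty$. In that case
$r(\mu) = r(\nu)$, and applying $\sigma^{d(\mu) + d(\nu)}$ to $\nu y = \mu y$
gives
\begin{equation}\label{eq:shift}
\sigma^{d(\mu)}(y) = \sigma^{d(\nu)}(y)
    \quad\text{for all } y \in s(\mu)(\Lambda T)^\infty.
\end{equation}
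The periods of the tail $T$, and those of an infinite path $x$, are the elements
of
\begin{align*}
\Per(\Lambda T) &:= \{d(\mu) - d(\nu) : \mu \sim_T \nu\},\\
\Per(x) &:= \{m - n : m, n \in \NN^k,\ \sigma^m(x) = \sigma^n(x)\}.
\end{align*}
Since the shifts commute, $\Per(x)$ is a subgroup of $\ZZ^k$.

The next proof adapts the usual category argument for finding points whose
isotropy is as small as possible; compare \cite{BNR, BNRSW}.

\begin{prop}\label{prp:generic}
Let $T$ be a maximal tail and let $u \in T$. There is a path
$x \in u(\Lambda T)^\infty$ that is cofinal in $T$ and satisfies
$\Per(x) = \Per(\Lambda T)$. In particular, $\Per(\Lambda T)$ is a group.
\end{prop}
\begin{proof}
Replacing $\Lambda$ by $\Lambda T$, we may assume that $T = \Lambda^0$. For
$v \in \Lambda^0$, and for $m, n \in \NN^k$ with $m - n \notin \Per(\Lambda)$,
consider the open sets
\[
U_v := \bigcup\{Z(\lambda) : v\Lambda s(\lambda) \ne \emptyset\}
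\quad\text{and}\quad
V_{m,n} := \{x : \sigma^m(x) \ne \sigma^n(x)\}.
\]
Given $\lambda \in \Lambda$, condition~(a) provides $\eta \in s(\lambda)\Lambda$
with $Z(\lambda\eta) \subseteq U_v$. So $U_v$ is dense. If $V_{m,n}$ were not
dense, it would miss some $Z(\lambda)$, and by extending $\lambda$ we could
arrange that $l := d(\lambda) \ge m, n$. Then
\[
\lambda(n,l)y = \sigma^n(\lambda y) = \sigma^m(\lambda y) = \lambda(m,l)y
    \quad\text{for all } y \in s(\lambda)\Lambda^\infty,
\]
so that $m - n = (l-n) - (l-m) \in \Per(\Lambda)$, contrary to assumption.

By Baire's theorem, some $x \in Z(u)$ lies in all the $U_v$ and all the
$V_{m,n}$. This $x$ is cofinal, and $\Per(x) \subseteq \Per(\Lambda)$. For the
other inclusion, let $\mu \sim_T \nu$, and use cofinality to choose $n$ and
$\eta \in s(\mu)\Lambda x(n)$. Taking $y = \eta\sigma^n(x)$ in~\eqref{eq:shift}
and applying $\sigma^{d(\eta)}$ gives
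$\sigma^{d(\mu) + n}(x) = \sigma^{d(\nu) + n}(x)$. So
$d(\mu) - d(\nu) \in \Per(x)$.
\end{proof}

Proposition~\ref{prp:generic} is all that we need about tails to list the
primitive ideals. However, \cite[Theorem~5.3]{CKSS} specifies the character of a
primitive ideal using only paths with range in a certain set
$H_{\Per}(\Lambda T)$. This consists of the $v \in T$ with the following
property: whenever $\lambda \in v\Lambda T$ and $m \in \NN^k$ satisfy
$d(\lambda) - m \in \Per(\Lambda T)$, some $\mu \in v\Lambda^m T$ satisfies
$\lambda \sim_T \mu$. The next lemma serves only to recover that formulation.
Its use of Dickson's lemma follows \cite{CKSS}.

\begin{lem}\label{lem:H}
Let $T$ be a maximal tail and put $H = H_{\Per}(\Lambda T)$. Every element of
$\Per(\Lambda T)$ equals $d(\mu) - d(\nu)$ for some $\mu, \nu \in H\Lambda T$
with $\mu \sim_T \nu$.
\end{lem}
\begin{proof}
Again assume that $T = \Lambda^0$. It is enough to find one $v \in H$: given
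$p, q \in \NN^k$ with $p - q \in \Per(\Lambda)$, any path in $v\Lambda^p$ is
then equivalent to one in $v\Lambda^q$.

Let $\Sigma = \{(p,q) \in \NN^k \times \NN^k : p - q \in \Per(\Lambda)\}$.
Dickson's lemma \cite[Theorem~5.1]{RG} says that a subset of $\NN^{2k}$ has only
finitely many minimal elements. Let $(p_i, q_i)$ be those of
$\Sigma \setminus \{0\}$. Since $\Per(\Lambda)$ is a group, subtracting one of
them from a larger element of $\Sigma$ leaves an element of $\Sigma$. So they
generate $\Sigma$ as a monoid. Choose $\mu_i \sim_T \nu_i$ with
$d(\mu_i) - d(\nu_i) = p_i - q_i$, and use~(a) to find $v$ such that every
$s(\mu_i)\Lambda v$ is nonempty.

To see that $v \in H$, let $\lambda \in v\Lambda$ and
$(d(\lambda), m) \in \Sigma$. Write $(d(\lambda), m)$ as a sum of generators,
and factorise $\lambda$ with one factor $\tau$ of degree $p_i$ for each summand
$(p_i, q_i)$. For such a factor, pick $\eta \in s(\mu_i)\Lambda r(\tau)$ and put
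$n = d(\mu_i\eta)$. Then $d(\nu_i\eta\tau) = n + q_i$, and
$\tau' := (\nu_i\eta\tau)(n, n+q_i)$ satisfies
\[
\tau y = \sigma^n(\mu_i\eta\tau y) = \sigma^n(\nu_i\eta\tau y) = \tau' y
    \quad\text{for all } y \in s(\tau)\Lambda^\infty.
\]
So $\tau \sim_T \tau'$ and $d(\tau') = q_i$. Replacing each factor $\tau$ by
$\tau'$ turns $\lambda$ into an equivalent path of degree $m$.
\end{proof}

\section{The catalogue of primitive ideals}\label{sec:catalogue}

We now describe the representations that appear in the main theorem, and then
use Propositions \ref{prp:compare} and~\ref{prp:generic} to show that their
kernels are all the primitive ideals.

For $x \in \Lambda^\infty$, the set
$[x] := \{\lambda\sigma^n(x) : n \in \NN^k,\ \lambda \in \Lambda x(n)\}$ is
closed under shifting and under adding prefixes. Let $\{\xi_y : y \in [x]\}$ be
the standard basis of $\ell^2([x])$. For $z \in \TT^k$, put
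\begin{equation}\label{eq:rep}
\pi_{[x],z}(s_\lambda)\xi_y :=
    \begin{cases}
        z^{d(\lambda)}\xi_{\lambda y} & \text{if } r(y) = s(\lambda),\\
        0 & \text{if } r(y) \ne s(\lambda).
    \end{cases}
\end{equation}
This operator is a partial isometry from $\ell^2([x] \cap Z(s(\lambda)))$ onto
$\ell^2([x] \cap Z(\lambda))$. Relations (CK1)--(CK3) are immediate, and (CK4)
holds because the $Z(\lambda)$ with $\lambda \in v\Lambda^n$ partition $Z(v)$.
So~\eqref{eq:rep} defines a representation of $C^*(\Lambda)$, and
$\pi_{[x],z} = \pi_{[x],1} \circ \alpha_z$.

\begin{lem}\label{lem:reps}
Let $T$ be a maximal tail, let $x \in (\Lambda T)^\infty$ be cofinal in $T$, and
let $z, w \in \TT^k$.
\begin{enumerate}
\item\label{it:tail} We have $T_{\pi_{[x],z}} = T$.
\item\label{it:scalar} If $\mu \sim_T \nu$ and $c \in \CC$, then
    $s_\mu - cs_\nu \in \ker\pi_{[x],z}$ if and only if
    $c = z^{d(\mu) - d(\nu)}$.
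\item\label{it:unitary} If $z^g = w^g$ for all $g \in \Per(x)$, then
    $\pi_{[x],z}$ and $\pi_{[x],w}$ are unitarily equivalent.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{it:tail}) The set in question is $r([x])$. It is contained in $T$ by~(c),
and contains $T$ by cofinality.

(\ref{it:scalar}) By~(c) we have $[x] \subseteq (\Lambda T)^\infty$, so
$\mu y = \nu y$ for all $y \in [x]$ with range $s(\mu)$. Hence
$\pi_{[x],z}(s_\mu) = z^{d(\mu) - d(\nu)}\pi_{[x],z}(s_\nu)$, and
$\pi_{[x],z}(s_\nu) \ne 0$ by~(\ref{it:tail}).

(\ref{it:unitary}) If $\lambda\sigma^n(x) = \lambda'\sigma^{n'}(x)$, then
applying $\sigma^{d(\lambda) + d(\lambda')}$ shows that
$(d(\lambda) - n) - (d(\lambda') - n') \in \Per(x)$. So
\[
U\xi_{\lambda\sigma^n(x)} := (z\overline{w})^{d(\lambda) - n}\,\xi_{\lambda\sigma^n(x)}
\]
is a well-defined diagonal unitary. For $\mu \in \Lambda$,
formula~\eqref{eq:rep} gives
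\[
U\pi_{[x],w}(s_\mu)U^* = (z\overline{w})^{d(\mu)}\pi_{[x],w}(s_\mu)
    = \pi_{[x],z}(s_\mu).\qedhere
\]
\end{proof}

The following is \cite[Theorem~5.3]{CKSS}, except that there the
relation~\eqref{eq:character} is asserted only for paths in $H\Lambda T$. The
routine verifications of irreducibility and of conditions (a)--(c) are
essentially the ones given there.

\begin{thm}[Carlsen--Kang--Shotwell--Sims]\label{thm:main}
The following hold for every row-finite $k$-graph $\Lambda$ with no sources.
\begin{enumerate}
\item\label{it:irreducible} If $T$ is a maximal tail,
    $x \in (\Lambda T)^\infty$ is cofinal in $T$ and $z \in \TT^k$, then the
    representation $\pi_{[x],z}$ of~\eqref{eq:rep} is irreducible.
\item\label{it:primitive} If $I$ is a primitive ideal of $C^*(\Lambda)$, then
    $T := \{v \in \Lambda^0 : s_v \notin I\}$ is a maximal tail, and exactly one
    character $\gamma$ of $\Per(\Lambda T)$ satisfies
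    \begin{equation}\label{eq:character}
    s_\mu - \gamma(d(\mu) - d(\nu))s_\nu \in I
        \quad\text{whenever } \mu \sim_T \nu.
    \end{equation}
    It remains unique if~\eqref{eq:character} is required only for
    $\mu, \nu \in H\Lambda T$, where $H = H_{\Per}(\Lambda T)$. Moreover,
    $I = \ker\pi_{[x],z}$ for every $x \in (\Lambda T)^\infty$ that is cofinal
    in $T$ and every $z \in \TT^k$ with $z^g = \gamma(g)$ for all
    $g \in \Per(\Lambda T)$.
\end{enumerate}
\end{thm}
\begin{proof}
(\ref{it:irreducible}) Let $R$ commute with the image of $\pi_{[x],z}$. For
$y \in [x]$, the projections $\pi_{[x],z}(s_{y(0,n)}s_{y(0,n)}^*)$ decrease
strongly to the projection onto $\CC\xi_y$. So $R\xi_y = c_y\xi_y$ for some
scalar $c_y$. Commuting with $\pi_{[x],z}(s_\lambda)$ forces
$c_{\lambda y} = c_y$. Thus $c_{\lambda\sigma^n(x)} = c_{\sigma^n(x)} = c_x$,
and $R$ is scalar.

(\ref{it:primitive}) Write $I = \ker\pi$ with $\pi$ irreducible, so that
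$T = T_\pi$. Recall that $\pi(s_\lambda) \ne 0$ exactly when $s(\lambda) \in T$.
So $T$ is nonempty, (CK4) gives~(b), and the identity
$s_\lambda = s_{r(\lambda)}s_\lambda$ gives~(c). If $u, v \in T$, then
by~\eqref{eq:prime} some spanning element $s_\mu s_\nu^*$ satisfies
$\pi(s_u s_\mu s_\nu^* s_v) \ne 0$. This forces $r(\mu) = u$, $r(\nu) = v$ and
$s(\mu) = s(\nu) \in T$, which proves~(a).

Use Proposition~\ref{prp:generic} to fix a path $x_0$, cofinal in $T$, with
$\Per(x_0) = \Per(\Lambda T)$, and put $J_t := \ker\pi_{[x_0],t}$ for
$t \in \TT^k$. Parts (\ref{it:scalar}) and~(\ref{it:unitary}) of
Lemma~\ref{lem:reps} give, respectively, the two implications
\begin{equation}\label{eq:rigid}
J_t \subseteq J_w
    \quad\Longrightarrow\quad t^g = w^g \text{ for all } g \in \Per(\Lambda T)
    \quad\Longrightarrow\quad J_t = J_w.
\end{equation}
Both $\pi$ and $\pi_{[x_0],1}$ are irreducible, and
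$T_\pi = T_{\pi_{[x_0],1}}$. So Proposition~\ref{prp:compare} applies in both
directions, and yields $t, w \in \TT^k$ with $J_t \subseteq \ker\pi$ and
$\ker(\pi \circ \alpha_{\overline{w}}) \subseteq \ker\pi_{[x_0],1}$. Composing
the last two representations with $\alpha_w$, we obtain
\[
J_t \subseteq I \subseteq J_w.
\]
Now~\eqref{eq:rigid} shows that $I = J_t$.

By Lemma~\ref{lem:reps}(\ref{it:scalar}), a character $\gamma$ therefore
satisfies the relation in~\eqref{eq:character} for a given pair
$\mu \sim_T \nu$ if and only if
$\gamma(d(\mu) - d(\nu)) = t^{d(\mu) - d(\nu)}$. So $\gamma(g) := t^g$ is the
unique character satisfying~\eqref{eq:character}, and by Lemma~\ref{lem:H} the
pairs in $H\Lambda T$ already determine it.

Finally, let $x$ and $z$ be as in the statement. By
part~(\ref{it:irreducible}) and Lemma~\ref{lem:reps}(\ref{it:tail}),
$\ker\pi_{[x],z}$ is also a primitive ideal with tail $T$. So, by what we have
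just proved, it equals $J_{t'}$ for some $t'$.
Lemma~\ref{lem:reps}(\ref{it:scalar}), applied to $x$ and to $x_0$, gives
$(t')^g = z^g = \gamma(g) = t^g$ for all $g \in \Per(\Lambda T)$. Hence
$\ker\pi_{[x],z} = J_{t'} = J_t = I$ by~\eqref{eq:rigid}.
\end{proof}

Given a maximal tail $T$ and a character $\gamma$ of $\Per(\Lambda T)$, choose a
path $x$ cofinal in $T$ and a point $z \in \TT^k$ with $z^g = \gamma(g)$ on
$\Per(\Lambda T)$. These exist by Proposition~\ref{prp:generic} and because
characters of subgroups of $\ZZ^k$ extend to $\ZZ^k$. Put
$I_{T,\gamma} := \ker\pi_{[x],z}$.

\begin{cor}\label{cor:bijection}
The ideal $I_{T,\gamma}$ does not depend on the choice of $x$ and $z$. The map
$(T,\gamma) \mapsto I_{T,\gamma}$ is a bijection from the set of pairs
consisting of a maximal tail $T$ and a character $\gamma$ of $\Per(\Lambda T)$
onto the set of primitive ideals of $C^*(\Lambda)$.
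\end{cor}
\begin{proof}
For any choice of $x$ and $z$, the ideal $\ker\pi_{[x],z}$ is primitive by
Theorem~\ref{thm:main}(\ref{it:irreducible}), and its tail and character are $T$
and $\gamma$ by Lemma~\ref{lem:reps}. By
Theorem~\ref{thm:main}(\ref{it:primitive}), every primitive ideal has a unique
tail and character, and is determined by them.
\end{proof}

\begin{rmk}
The primitive ideals with tail $T$ thus form a single orbit of the gauge action,
with stabiliser the annihilator of $\Per(\Lambda T)$. Although any cofinal path
gives this orbit, the choice of $x_0$ matters in the proof of~\eqref{eq:rigid}.
In the $1$-graph with one vertex and two edges $e$ and $f$, we have
$\Per(\Lambda) = \{0\}$, but the cofinal path $x = eee\cdots$ has
$\Per(x) = \ZZ$. The representations $\pi_{[x],z}$ all have the same kernel, yet
they are pairwise inequivalent, because $z$ is the only eigenvalue of
$\pi_{[x],z}(s_e)$.
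\end{rmk}

It remains to decide when the zero ideal is primitive. Following \cite{KP}, call
$\Lambda$ \emph{aperiodic} if every vertex is the range of an infinite path $x$
with $\Per(x) = \{0\}$.

\begin{cor}\label{cor:primitive}
The algebra $C^*(\Lambda)$ has a faithful irreducible representation precisely
when $\Lambda$ is aperiodic and $\Lambda^0$ is a maximal tail.
\end{cor}
\begin{proof}
When $\Lambda^0$ is a maximal tail, aperiodicity is equivalent to
$\Per(\Lambda) = \{0\}$: one direction follows from~\eqref{eq:shift}, and the
other from Proposition~\ref{prp:generic}.

Suppose that $\Lambda^0$ is a maximal tail and $\Per(\Lambda) = \{0\}$, and let
$x$ be cofinal. By Corollary~\ref{cor:bijection}, the representations
$\pi_{[x],1} \circ \alpha_z$ all have the same kernel. Lemma~\ref{lem:average},
with $\rho = \pi_{[x],1}$ and $\pi$ faithful, shows that this kernel is zero.

Conversely, suppose that $\{0\}$ is primitive. No $s_v$ is zero, since
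$\pi_{[y],1}(s_v) \ne 0$ for $y \in Z(v)$. So Theorem~\ref{thm:main} shows that
$\Lambda^0$ is a maximal tail and that some $\pi_{[x],z}$ with $x$ cofinal is
faithful. Its gauge translates are then faithful too, so
$I_{\Lambda^0,\gamma} = \{0\}$ for every $\gamma$. By
Corollary~\ref{cor:bijection}, the group $\Per(\Lambda)$ has only one character,
and is therefore trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski, \emph{The
$C^*$-algebras of row-finite graphs}, New York J. Math. \textbf{6} (2000),
307--324.

\bibitem{BNR} J. H. Brown, G. Nagy and S. Reznikoff, \emph{A generalized
Cuntz--Krieger uniqueness theorem for higher-rank graphs}, J. Funct. Anal.
\textbf{266} (2014), 2590--2609.

\bibitem{BNRSW} J. H. Brown, G. Nagy, S. Reznikoff, A. Sims and D. P. Williams,
\emph{Cartan subalgebras in $C^*$-algebras of Hausdorff \'etale groupoids},
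Integral Equations Operator Theory \textbf{85} (2016), 109--126.

\bibitem{CKSS} T. M. Carlsen, S. Kang, J. Shotwell and A. Sims, \emph{The
primitive ideals of the Cuntz--Krieger algebra of a row-finite higher-rank graph
with no sources}, J. Funct. Anal. \textbf{266} (2014), 2570--2589;
arXiv:1305.6388.

\bibitem{CS} T. M. Carlsen and A. Sims, \emph{On Hong and Szyma\'nski's
description of the primitive-ideal space of a graph algebra}, arXiv:1512.02850.

\bibitem{CN1} J. Christensen and S. Neshveyev, \emph{Isotropy fibers of ideals
in groupoid $C^*$-algebras}, arXiv:2308.10768.

\bibitem{CN2} J. Christensen and S. Neshveyev, \emph{The primitive spectrum of
$C^*$-algebras of \'etale groupoids with abelian isotropy}, arXiv:2405.02025.

\bibitem{CN3} J. Christensen and S. Neshveyev, \emph{The ideal structure of
Exel--Pardo algebras and their higher rank analogues}, arXiv:2605.23728.

\bibitem{DY} K. R. Davidson and D. Yang, \emph{Periodicity in rank 2 graph
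algebras}, Canad. J. Math. \textbf{61} (2009), 1239--1261.

\bibitem{GL} K. R. Goodearl and E. S. Letzter, \emph{The Dixmier--Moeglin
equivalence in quantum coordinate rings and quantized Weyl algebras}, Trans.
Amer. Math. Soc. \textbf{352} (2000), 1381--1403.

\bibitem{HS} J. H. Hong and W. Szyma\'nski, \emph{The primitive ideal space of
the $C^*$-algebras of infinite graphs}, J. Math. Soc. Japan \textbf{56} (2004),
45--64.

\bibitem{aHR} A. an Huef and I. Raeburn, \emph{The ideal structure of
Cuntz--Krieger algebras}, Ergodic Theory Dynam. Systems \textbf{17} (1997),
611--624.

\bibitem{IW} M. Ionescu and D. P. Williams, \emph{The generalized Effros--Hahn
conjecture for groupoids}, Indiana Univ. Math. J. \textbf{58} (2009),
2489--2508.

\bibitem{KaP} S. Kang and D. Pask, \emph{Aperiodicity and primitive ideals of
row-finite $k$-graphs}, arXiv:1105.1208.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras},
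New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{MR} C. Moeglin and R. Rentschler, \emph{Orbites d'un groupe
alg\'ebrique dans l'espace des id\'eaux rationnels d'une alg\`ebre
enveloppante}, Bull. Soc. Math. France \textbf{109} (1981), 403--426.

\bibitem{RG} J. C. Rosales and P. A. Garc\'ia-S\'anchez, \emph{Finitely
generated commutative monoids}, Nova Science Publishers, Commack, NY, 1999.

\bibitem{SW} A. Sims and D. P. Williams, \emph{The primitive ideals of some
\'etale groupoid $C^*$-algebras}, Algebr. Represent. Theory \textbf{19} (2016),
255--276; arXiv:1501.02302.

\end{thebibliography}

\end{document}
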